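# A SHORT PROOF OF GEVIRTZ'S THEOREM ON INFINITE VALENCE VALUES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Gevirtz proved that every nonunivalent analytic function $g$ with zero-free derivative on the upper half-plane gives rise, on any half-plane or smoothly bounded Jordan domain $D$, to a function $f$ with $f'=g'\circ\rho$ whose infinitely assumed values form a set of Hausdorff dimension 1 near each point of $f(\partial D)$. We give a short, self-contained proof (Theorem A). A two-step continued fraction and Baire's theorem produce one self-map of the half-plane that serves for all $g$ and $D$, and the dimension is estimated directly in the image. The argument also gives positive Hausdorff measure for gauges arbitrarily close to length (Theorem A′).

## 1. Introduction.

For $f$ analytic on a domain $D$, let $\mathcal I(f)$ be the set of values that $f$ takes at infinitely many points. We write $\mathbb H$ for the upper half-plane, $\Delta(a,r)$ and $\overline\Delta(a,r)$ for the open and closed discs with center $a$ and radius $r$, $\Delta$ for the unit disc, and $\dim$ for Hausdorff dimension. Let $\mathfrak D$ consist of all half-planes and all Jordan domains with Dini-smooth boundary. This includes every Jordan domain of class $C^{1,\alpha}$ with $\alpha>0$. Our purpose is to reprove the main result of [G2].

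**Theorem A** (Gevirtz). *Suppose that $g$ is analytic but not univalent on $\mathbb H$, that $g'$ has no zeros, and that $D\in\mathfrak D$. Then some analytic map $\rho:D\to\mathbb H$ has the following property. Every antiderivative $f$ of $g'\circ\rho$ extends continuously to $\overline D$ and satisfies*
$$\dim\big(\mathcal I(f)\cap\Delta(z_0,r)\big)=1\qquad\text{whenever } z_0\in f(\partial D),\ r>0 .$$

As observed in [G2], zeros of $g'$ are harmless if only the range of $f'$ is prescribed.

**Corollary**. *If $g$ is analytic on $\mathbb H$ and is neither constant nor univalent, then each $D\in\mathfrak D$ carries an analytic $f$ with $f'(D)\subset g'(\mathbb H)$ that has the dimension property of Theorem A.*

Indeed, if $g'$ has a zero, then $g'(\mathbb H)$ contains a disc $\Delta(0,a)$, and we apply Theorem A to $ae^{iz}$.

The proof in [G2], which is the only earlier one I know, grew out of a construction of infinitely valent functions in [G1, Lemma 6]. It builds a tree of intervals, controls the interaction of their Poisson integrals by recentering at each generation, and shows that the resulting function is bi-Lipschitz on a Cantor set. It then inserts infinitely many such trees into one another to reach dimension 1 everywhere.

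We keep Gevirtz's basic idea, which is to make $f$ contain many small approximate copies of a function that repeats one of its boundary values at an interior point. We also keep his passage from $\mathbb H$ to $D$ by conformal mapping. Two changes remove all the steps listed above. First, a category argument places the copies along the entire boundary, with no estimate of the interaction between scales (Lemma 1). Second, the Cantor set is chosen after $f$, inside the curve $f(\partial D)$. This uses only the connectedness of the curve, so no lower Lipschitz bound is needed (Lemma 2).

Lemma 1 is in the spirit of Heins's universal Blaschke product [H]. The use of Baire's theorem for such statements is standard (see [GE]), and alternately adding and inverting half-plane maps is the classical continued fraction device of Stieltjes and Nevanlinna. No novelty is claimed for Lemma 2. It is an elementary form of the mass transference principle of Beresnevich and Velani [BV], which Eriksson-Bique [E] has extended to complete metric spaces, and we prove it by the familiar method of [F, §4.1].

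Theorem A is proved in §2, with no appeal to any result of [G1] or [G2]. Our $f$ has $|f'|$ bounded above and away from zero, so for Jordan domains $\mathcal I(f)$ has zero length by [G2, Theorem B]. In §3 a change of parameters gives the following complement.

**Theorem A′**. *Let $\omega$ be continuous and increasing on $[0,\infty)$, with $\omega(0)=0$. Suppose that $\omega(t)/t$ is nonincreasing and tends to $\infty$ as $t\to0$. Then $\rho$ can be chosen so that the sets $\mathcal I(f)\cap\Delta(z_0,r)$ of Theorem A all have positive Hausdorff measure for the gauge $\omega$.*

In §4 we recall the consequence for Becker's univalence criterion.

## 2. Proof of Theorem A.

### 2.1. Preliminaries.

Smoothness enters only through the following classical facts [P, Theorems 2.6 and 3.5]: *a conformal map $\Psi$ of $\Delta$ onto a Dini-smooth Jordan domain extends to a homeomorphism of the closures, and $\Psi'$ extends continuously and without zeros to $\overline\Delta$.*

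Fix a conformal map $\psi$ of $\mathbb H$ onto $D$, taking it affine if $D$ is a half-plane. Then $\psi$ and $\psi'$ are continuous on $\mathbb H\cup\mathbb R$, $\psi'$ has no zeros there, and $\psi(\mathbb R)$ is dense in $\partial D$.

If $f'$ is bounded on $D$, then $f$ (for a half-plane) or $f\circ\Psi$ (for a Jordan domain) is Lipschitz. In either case $f$ extends continuously to $\overline D$, and $\dim f(\partial D)\le1$.

### 2.2. Construction of $\varphi$.

For $n\ge1$ put
$$Z_n=\pi2^{-n}\mathbb Z,\qquad t_n=2^{-n}n^{-2}.$$

**Lemma 1**. *There are an analytic map $\varphi:\mathbb H\to\mathbb H$ of period $\pi$ and an infinite set $\mathcal N$ of positive integers such that*
$$\varphi(x+t_nz)\to z\qquad(n\to\infty,\ n\in\mathcal N),$$
*uniformly for $x\in Z_n$ and for $z$ in any compact subset of $\mathbb H$.*

**Proof**. Let $\mathcal X$ be the set of analytic functions on $\mathbb H$ with period $\pi$ and nonnegative imaginary part. It is complete in the usual metric of locally uniform convergence. Take increasing compact sets $K_j\subset\mathbb H$ whose interiors cover $\mathbb H$. Let $\mathcal O_j$ consist of those $u\in\mathcal X$ that satisfy, for some $n\ge j$,
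$$\max\{|u(x+t_nz)-z|:\ x\in Z_n,\ z\in K_j\}<1/j .$$
By periodicity only finitely many $x$ matter for each $n$, so $\mathcal O_j$ is open.

To see that $\mathcal O_j$ is dense, take $u\in\mathcal X$ and define
$$c_n(z)=\frac{\cot(2^nz)}{n^2},\qquad v_n=u-nc_n,\qquad u_n=\frac1{c_n+1/v_n}.\tag{1}$$
The cotangent has negative imaginary part on $\mathbb H$. Hence so do $c_n$ and $1/v_n$, and $u_n\in\mathcal X$. Since $\cot z\to-i$ as $\Im z\to\infty$, we have $nc_n\to0$ locally uniformly. Therefore $u_n=v_n/(1+c_nv_n)\to u$ in $\mathcal X$.

On the other hand, at the points $\zeta=x+t_nz$ with $x\in Z_n$ and $z\in K_j$ we have, uniformly,
$$c_n(\zeta)=\frac{\cot(z/n^2)}{n^2}\to\frac1z,\qquad |v_n(\zeta)|\ge n\,|\Im c_n(\zeta)|\to\infty .$$
So $u_n(\zeta)\to z$ uniformly, and $u_n\in\mathcal O_j$ for large $n$. This proves density.

By Baire's theorem there is a $\varphi\in\bigcap_j\mathcal O_j$. For each $j$ choose an index $n_j\ge j$ witnessing $\varphi\in\mathcal O_j$, and let $\mathcal N=\{n_j\}$. The asserted convergence follows. In particular $\varphi$ is nonconstant, so $\varphi(\mathbb H)\subset\mathbb H$. ∎

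### 2.3. Dimension of a limsup set.

**Lemma 2**. *Let $\Gamma\subset\mathbb C$ be compact and connected, with more than one point, and let $0<s<1$. Suppose that $0<r_n\le\epsilon_n\to0$ and $\epsilon_n/r_n^s\to0$. Let $A_n\subset\Gamma$ be such that every point of $\Gamma$ is within $\epsilon_n$ of a point of $A_n$. Then the set*
$$E=\Big\{w\in\Gamma:\ w\in\bigcup_{a\in A_n}\overline\Delta(a,r_n)\ \text{ for infinitely many } n\Big\}$$
*has dimension at least $s$.*

**Proof**. We construct nested generations of closed discs centered on $\Gamma$. Generation $k$ will consist of $N_k$ discs of radius $R_k$, at distance at least $R_k$ from one another. Generation 0 is a single disc of radius $R_0<\frac12\operatorname{diam}\Gamma$. By connectedness, $\Gamma$ meets every circle of radius at most $R_0$ centered on $\Gamma$.

Given generation $k-1$, choose $n$ beyond all indices already used, and so large that
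$$q_k:=\Big\lfloor\frac{R_{k-1}}{7\epsilon_n}\Big\rfloor\ \ge\ \frac{R_{k-1}}{8\epsilon_n}\ \ge\ r_n^{-s}.\tag{2}$$
Put $R_k=r_n$ and $d_k=\epsilon_n$. Let $w$ be the center of a disc of generation $k-1$. For each $j=1,\dots,q_k$, take a point of $\Gamma$ on the circle $|z-w|=5jd_k$, and then a point $a_j\in A_n$ within $d_k$ of it. The children of the disc are
$$\overline\Delta(a_j,R_k)\subset\{z:\ (5j-2)d_k\le|z-w|\le(5j+2)d_k\}.$$
These annuli lie in the parent disc and are separated by gaps of width $d_k\ge R_k$. Thus the new generation has the required separation, and a set of diameter $d$ meets at most $1+d/d_k$ children of any one parent. Also $N_k=q_kN_{k-1}\ge R_k^{-s}$.

Let $C$ be the set of points covered by every generation. Since $\Gamma$ is closed and $R_k\to0$, we have $C\subset E$. Let $\mu$ be the probability measure on $C$ that gives mass $1/N_k$ to each disc of generation $k$.

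Suppose that $U$ has diameter $d\in(0,R_1)$, and choose $k\ge2$ with $R_k\le d<R_{k-1}$. Then $U$ meets at most one disc of generation $k-1$, so by (2)
$$\mu(U)\le\frac{1+d/d_k}{N_k}\le\frac1{N_k}+\frac{8d}{R_{k-1}N_{k-1}}\le R_k^s+8d\,\frac{R_{k-1}^s}{R_{k-1}}\le9d^s.\tag{3}$$
Points have mass zero. Hence $\sum(\operatorname{diam}U_i)^s\ge1/9$ for every countable cover of $C$ by sets $U_i$ of diameter less than $R_1$, and $\dim E\ge s$. ∎

### 2.4. Normalization of $g$.

The next statement is a reduced form of [G2, Lemma 6]. Its first step is taken from there, and the open mapping theorem replaces the geometric argument for the second.

**Lemma 3**. *There are an analytic map $\sigma$ of $\mathbb H$ into a compact subset of $\mathbb H$ and a point $b\in\mathbb H$ such that $h(z)=\int_0^zg'(\sigma(\zeta))\,d\zeta$ vanishes at $b$.*

**Proof**. For $0<\delta<1$, the Möbius map $\sigma_\delta(z)=(z+i\delta)/(1-i\delta z)$ carries $\mathbb H\cup\mathbb R\cup\{\infty\}$ onto a closed disc in $\mathbb H$. As $\delta\to0$, the functions $g(i)+\int_i^zg'(\sigma_\delta(\zeta))\,d\zeta$ tend locally uniformly to $g$. By Hurwitz's theorem one of them, say $G$, is not univalent.

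Let $G(p)=G(q)$ with $p\ne q$. Since $G'(q)\ne0$, there is an analytic function $\beta$ on a disc about $p$ with
$$\beta(p)=q-p,\qquad G(z+\beta(z))=G(z).$$
If $\beta$ took only real values, it would be constant, and $G'$ would have a nonzero real period. But $G'$ has a nonzero limit at $\infty$, so it would be a nonzero constant, and $G$ would be univalent.

We may therefore choose the pair $p,q$ with $q-p\notin\mathbb R$, and order it so that $b=q-p\in\mathbb H$. Put $\sigma(z)=\sigma_\delta(z+p)$. Then $h(b)=G(q)-G(p)=0$. ∎

### 2.5. The lower bound.

With $\psi$, $\varphi$, $\sigma$, $h$ and $b$ as above, define
$$\rho=\sigma\circ\varphi\circ\psi^{-1}.$$
Let $f'=g'\circ\rho$ and $F=f\circ\psi$. Since $\rho(D)$ lies in a compact subset of $\mathbb H$, $|f'|$ is bounded above and away from zero. By §2.1, $f$ is continuous on $\overline D$, and $F'=(h'\circ\varphi)\psi'$ is bounded on bounded subsets of $\mathbb H$.

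Fix $z_0\in f(\partial D)$ and $r>0$. Choose a compact interval $I\subset\mathbb R$ of positive length with $F(I)\subset\Delta(z_0,r)$. Choose also a closed disc $V\subset\mathbb H$ centered at $b$, and $\eta>0$, such that $|h|\ge3\eta$ on $\partial V$.

For $n\in\mathcal N$ and $x\in Z_n\cap I$, consider
$$F_{n,x}(z)=\frac{F(x+t_nz)-F(x)}{t_n\psi'(x)}
=z\int_0^1h'\big(\varphi(x+t_n\theta z)\big)\,\frac{\psi'(x+t_n\theta z)}{\psi'(x)}\,d\theta .$$
For $z\in V$ the integrands are uniformly bounded. For each $\theta\in(0,1]$ they tend to $h'(\theta z)$, uniformly in $x$ and in $z\in V$, by Lemma 1 and the continuity of $\psi'$. By bounded convergence, $F_{n,x}\to h$ uniformly on $V$, and uniformly in $x$.

Thus $|F_{n,x}-h|\le\eta$ on $V$ for all large $n\in\mathcal N$. Since $h(b)=0$, Rouché's theorem gives $F_{n,x}(V)\supset\overline\Delta(0,\eta)$. With $\kappa=\eta\min_I|\psi'|$, it follows that for these $n$
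$$F(x+t_nV)\supset\overline\Delta(F(x),\kappa t_n),\qquad x\in Z_n\cap I.\tag{4}$$
A value that lies in one of the discs in (4) for infinitely many $n$ has $F$-preimages in $\mathbb H$ with arbitrarily small imaginary part. It therefore belongs to $\mathcal I(f)$.

The set $\Gamma=F(I)$ is compact and connected. It is not a point, since otherwise $F$ would be constant by Schwarz reflection. Let $L$ be a Lipschitz constant for $F$ on $I$. For large $n\in\mathcal N$ put
$$A_n=F(Z_n\cap I),\qquad \epsilon_n=\pi L\,2^{-n},\qquad r_n=\kappa t_n=\kappa\,2^{-n}n^{-2}.$$
These satisfy the hypotheses of Lemma 2 for every $s\in(0,1)$, and we have just seen that the resulting set $E$ lies in $\mathcal I(f)\cap\Delta(z_0,r)$. Hence
$$\dim\big(\mathcal I(f)\cap\Delta(z_0,r)\big)\ge1 .$$

### 2.6. The upper bound.

It suffices to show that every fiber $f^{-1}(w)$ is bounded. An infinite fiber then accumulates at a point of $\partial D$, so $\mathcal I(f)\subset f(\partial D)$, and this set has dimension at most 1 by §2.1.

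Only the half-plane needs an argument. There $\psi$ is affine, so $F'$ has period $\pi$, and $|F'|$ is bounded above and away from zero. Hence $F'(z)=Q(e^{2iz})$, where $Q$ is bounded and analytic on $\Delta$ and $Q(0)\ne0$. Integration gives
$$F(z)=Q(0)z+P(e^{2iz}),\qquad\text{where}\quad P'(\zeta)=\frac{Q(\zeta)-Q(0)}{2i\zeta}.$$
Since $P'$ is bounded on $\Delta$, so is $P$. Thus $F(z)\to\infty$ as $z\to\infty$, and the fibers are bounded. This completes the proof of Theorem A. ∎

## 3. Proof of Theorem A′.

Put $\ell_n=(2^n\omega(2^{-n}))^{1/3}$, so that $\ell_n\to\infty$. In §2.2 the factor $n$ can be replaced by any positive sequence tending to infinity. So Lemma 1 holds, with the same proof, for
$$t_n=2^{-n}\ell_n^{-2},\qquad c_n(z)=\ell_n^{-2}\cot(2^nz),\qquad v_n=u-\ell_nc_n .$$

Inequality (3) uses only that $t^s$ increases and that $t^s/t$ does not. Hence the proof of Lemma 2, with $\omega(t)$ in place of $t^s$, shows that $E$ has $\omega$-measure at least $1/9$ provided that $\epsilon_n/\omega(r_n)\to0$.

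In §2.5 we now have $r_n=\kappa2^{-n}\ell_n^{-2}\le\min\{2^{-n},\epsilon_n\}$ for large $n$. Therefore $\omega(r_n)\ge r_n\ell_n^3=\kappa2^{-n}\ell_n$, and
$$\epsilon_n/\omega(r_n)\le\pi L/(\kappa\ell_n)\to0 .$$
The rest of §2.5 is unchanged. ∎

## 4. Application to Becker's Criterion.

For completeness we include the deduction of [G2, Theorem C], which, as in that paper, rests on the Schwarz–Pick lemma. Becker and Pommerenke [BP] showed that for each $\tau>1$ there is a nonunivalent $g$ on $\mathbb H$, with zero-free derivative, such that $|g''(z)/g'(z)|\le\tau/(2\Im z)$. The function $f$ of §2.5 then satisfies
$$\left|\frac{f''(z)}{f'(z)}\right|\le\frac{\tau\,|\rho'(z)|}{2\Im\rho(z)} .$$
The right side is at most $\tau/(1-|z|^2)$ if $D=\Delta$, and at most $\tau/(2\Im z)$ if $D=\mathbb H$. So any increase of Becker's constant 1 admits a function with $|f'|$ bounded above and away from zero for which $\mathcal I(f)$ has dimension 1 near every point of $f(\partial D)$.
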